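\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gsf}{\mathsf G}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Fcal}{\mathcal F}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Integral representation of a mean oscillation functional]{A short proof of the integral representation\\ of a mean oscillation functional on $BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arroyo-Rabasa, Bonicatto, and Del Nin proved that the largest sum of rescaled mean oscillations of a $BV$ function, over disjoint cubes of sidelength at most $\eps$, converges to the integral of its local $\tau$-Poincar\'e constant against its total variation, provided that $\tau<1$ is close to $1$. We give a short, self-contained proof of this theorem, valid in the explicit range $2^{-1/n}<\tau<1$. The new ingredient is an elementary inequality: bisecting a cube multiplies its contribution by at least $2\tau^n$, up to an error controlled by the variation on its $\tau$-contraction. Together with Lusin's theorem, it removes the need for good families of cubes, Sobolev's inequality, and differentiation of measures. We also show by an example that the formula fails for $\tau=1$ in every dimension $n\ge2$.
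\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On an open cube $Q\subset\R^n$ of sidelength $\ell(Q)$, every locally integrable function $f$ with finite total variation is integrable and obeys the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\ell(Q)^{n-1}\Osc(f,Q)\le\frac12|Df|(Q),\qquad
\Osc(f,Q):=\fint_Q\Big|f-\fint_Qf\Big|.
\end{equation}
The constant $\frac12$ comes from \cite[Eqn.~(2.2)]{ABBF} and the coarea formula. Any dimensional constant would do for the proof of Theorem~\ref{thm:main} below.

Much work has gone into recovering $|Df|$ from the left-hand side of \eqref{eq:poincare}. Following Bourgain et al.~\cite{BBM}, Ambrosio et al.~\cite{ABBF} considered the supremum $\Ksf_\eps(f)$ of its sums over disjoint cubes of sidelength exactly $\eps$. By results of Fusco et al.~\cite{FMS} and De Philippis et al.~\cite{DPFP}, these functionals converge on $SBV$ to one quarter of the absolutely continuous variation plus one half of the jump variation. For general $BV$ functions, Ponce and Spector~\cite{PS} and Fusco et al.~\cite{FMS2} showed that the lower limit is at least one quarter of the total variation. The limit itself need not exist, and this led Arroyo-Rabasa, Bonicatto, and Del Nin~\cite{ABD} to the following objects.

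\subsection*{The relaxed functional and the local Poincar\'e constants}
Let $\Omega\subset\R^n$ be open and let $f\in BV_{\rm loc}(\Omega)$. An \emph{$\eps$-packing} of $\Omega$ is a family of disjoint open cubes in $\Omega$, arbitrarily oriented, with sidelengths at most $\eps$. Set
\[
\Gsf_\eps(f,\Omega):=\sup_{\Fcal}\sum_{Q\in\Fcal}\ell(Q)^{n-1}\Osc(f,Q),
\qquad \Gsf(f,\Omega):=\lim_{\eps\to0}\Gsf_\eps(f,\Omega),
\]
where $\Fcal$ runs over the $\eps$-packings of $\Omega$. The Poincar\'e quotient of a cube is
\[
P_f(Q):=\frac{\ell(Q)^{n-1}\Osc(f,Q)}{|Df|(Q)}
\]
if $0<|Df|(Q)<\infty$, and $P_f(Q):=0$ otherwise. For $0<\tau\le1$, let $\tau Q$ be the image of $Q$ under the homothety of ratio $\tau$ about its center. The \emph{local $\tau$-Poincar\'e constant} $p_f^\tau$ is defined by
\[
P_f^\tau(x,\eps):=\sup\{P_f(Q):\ Q\subset\Omega,\ x\in\tau Q,\ \ell(Q)\le\eps\},
\qquad p_f^\tau(x):=\lim_{\eps\to0}P_f^\tau(x,\eps).
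\]
Both $\Gsf_\eps$ and $P_f^\tau(\cdot,\eps)$ decrease as $\eps\downarrow0$. The function $P_f^\tau(\cdot,\eps)$ takes values in $[0,\frac12]$, and it is lower semicontinuous because the cubes $\tau Q$ are open. Hence $p_f^\tau$ is a bounded Borel function. It vanishes outside $\spt(|Df|)$, and its value at $x$ depends only on $f$ near $x$.

\subsection*{The integral representation}
The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let $f\in BV_{\rm loc}(\Omega)$ and $2^{-1/n}<\tau<1$. Then
\begin{equation}\label{eq:main}
\Gsf(f,\Omega)=\int_\Omega p_f^\tau\,d|Df|,
\end{equation}
as an identity in $[0,\infty]$. If $n=1$, it also holds for $\tau=1$.
\end{theorem}

The first assertion is the main theorem of \cite{ABD} (Theorem~1.1 there), which is stated for $\tau(n)\le\tau<1$ with an unspecified $\tau(n)\in(0,1)$. Here $\tau(n)$ can be any number in $(2^{-1/n},1)$. The second assertion is \cite[Theorem~1.2]{ABD}. The case $\tau=1$, $n\ge2$ is left open in \cite{ABD}, and we show in Appendix~\ref{app:example} that \eqref{eq:main} can fail there.

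\subsection*{Comments on the proof}
The difficulty lies in the inequality ``$\le$''. A cube contributes to $\Gsf_\eps$ through all the variation that it contains, but only the points of $\tau Q$ register its Poincar\'e quotient. One must therefore control cubes whose variation is concentrated near their boundary.

In \cite{ABD} this is done by constructing almost optimal \emph{good families}, whose cubes satisfy $|Df|(\tau Q)\ge\frac1{16}|Df|(Q)$. The construction uses a modified Sobolev--Poincar\'e inequality, a boundary layer estimate, and the lower bound of \cite{PS,FMS2}. The proof also invokes the De Giorgi--Letta criterion, Morse's measure covering theorem, and a Lebesgue differentiation theorem for uncentered cubes.

We keep from \cite[Proposition~4.1]{ABD} the idea of comparing a packing with a refinement of it. Our refinement, however, is explicit. We take a compact set $K$ from Lusin's theorem and bisect, once, each cube for which $\tau Q$ misses $K$. By the triangle inequality, this multiplies the contribution of those cubes by at least $2\tau^n>1$, up to a small error. They can then be absorbed into the supremum that defines $\Gsf_\eps$.

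The inequality ``$\ge$'' follows from a covering argument, as in \cite{ABD}. By working on a compact set we need Morse's covering lemma~\cite{Morse} only for finitely many cubes, and we include a short proof of that case. Thus the proof of Theorem~\ref{thm:main} uses only \eqref{eq:poincare}, Lusin's theorem, and basic integration theory, together with the lower semicontinuity of the total variation when $|Df|(\Omega)=\infty$.

\subsection*{Structure of the paper}
Section~\ref{sec:lower} contains the lower bound, Section~\ref{sec:bisection} the bisection inequality, and Section~\ref{sec:upper} the upper bound and the proof of Theorem~\ref{thm:main}. The covering lemma is proved in Appendix~\ref{app:covering}. The remaining two parts are not needed for Theorem~\ref{thm:main}: Section~\ref{sec:tangents} gives a direct proof of the cell formula for $p_f^\tau$ from \cite{ABD}, and Appendix~\ref{app:example} contains the example for $\tau=1$.

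\subsection*{Notation}
Cubes and balls are open, and $Q_0:=(-\frac12,\frac12)^n$. With $f$ fixed, we abbreviate
\[
\mu:=|Df|,\qquad
\omega(Q):=\ell(Q)^{n-1}\Osc(f,Q)=\frac1{\ell(Q)}\int_Q\Big|f-\fint_Qf\Big|,
\]
with $\omega(Q):=\infty$ if $f\notin L^1(Q)$. By \eqref{eq:poincare}, $\omega(Q)=P_f(Q)\mu(Q)$ whenever $\mu(Q)<\infty$. We use Lusin's theorem in the following form: if $\mu(\Omega)<\infty$, $E\subset\Omega$ is Borel, $\varphi:E\to\R$ is Borel, and $\delta>0$, then there is a compact $K\subset E$ such that $\mu(E\setminus K)\le\delta$ and $\varphi|_K$ is continuous.

\section{Lower bound}\label{sec:lower}

We build almost optimal packings by the usual exhaustion argument of covering theory (cf.~\cite{LT}).

\begin{lemma}\label{lem:lower}
Assume that $\mu(\Omega)<\infty$, and that $0<\tau<1$ or $n=\tau=1$. Then
\[
\Gsf(f,\Omega)\ge\int_\Omega p_f^\tau\,d\mu.
\]
\end{lemma}

\begin{proof}
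Write $p:=p_f^\tau$. Fix $\eps>0$, $\theta\in(0,1)$, and a compact set $K\subset\{p>0\}$ such that $p|_K$ is continuous. Define the measure $\nu(A):=\theta\int_{A\cap K}p\,d\mu$. By Lusin's theorem, $\nu(K)$ can be made arbitrarily close to $\int_\Omega p\,d\mu$, so it suffices to prove that $\Gsf_\eps(f,\Omega)\ge\nu(K)$.

For every $x\in K$ there are arbitrarily small cubes $Q$ such that
\begin{equation}\label{eq:fine}
x\in\tau Q\qquad\text{and}\qquad\omega(Q)>\nu(Q).
\end{equation}
Indeed, choose $t$ with $\theta p(x)<t<p(x)$. There are arbitrarily small cubes with $x\in\tau Q$ and $\omega(Q)>t\mu(Q)$, and by continuity $\theta p<t$ on $Q\cap K$ once $Q$ is small.

Start from $K_0:=K$ and $U_0:=\Omega$. Suppose that $K_j\subset K$ is compact and contained in an open set $U_j\subset\Omega$. By \eqref{eq:fine}, we can cover $K_j$ by finitely many sets $\tau Q$, where $Q\subset U_j$, $\ell(Q)\le\eps$, and $\omega(Q)>\nu(Q)$. By Lemma~\ref{lem:covering}, some disjoint subfamily $\Fcal_j$ of these cubes $Q$ covers a part of $K_j$ of $\nu$-measure at least $\nu(K_j)/N$, where $N=N(n,\tau)$. Since $\omega(sQ)\to\omega(Q)$ as $s\uparrow1$, there is $s_j\in(0,1)$ with $\omega(s_jQ)>\nu(Q)$ for all $Q\in\Fcal_j$. Put
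\[
K_{j+1}:=K_j\setminus\bigcup_{Q\in\Fcal_j}Q,\qquad
U_{j+1}:=U_j\setminus\bigcup_{Q\in\Fcal_j}\overline{s_jQ}.
\]
Then $K_{j+1}$ is a compact subset of the open set $U_{j+1}$, and the construction continues.

We have $\nu(K_j)\le(1-1/N)^j\nu(K)\to0$. The cubes $s_jQ$, for $j\ge0$ and $Q\in\Fcal_j$, form an $\eps$-packing of $\Omega$. Therefore
\[
\Gsf_\eps(f,\Omega)\ge\sum_j\sum_{Q\in\Fcal_j}\nu(Q)
\ge\sum_j\nu(K_j\setminus K_{j+1})=\nu(K).\qedhere
\]
\end{proof}

\section{Bisection of cubes}\label{sec:bisection}

The \emph{children} of a cube are the $2^n$ cubes obtained by bisecting its edges. Passing to the children doubles the weight $1/\ell(Q)$ in the definition of $\omega$. The next lemma shows that, when $f$ is nearly constant on $\tau Q$, the integral loses at most a factor $\tau^n$.

\begin{lemma}[Bisection inequality]\label{lem:bisection}
Let $2^{-1/n}\le\tau\le1$ and $f\in BV(Q)$. Then
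\[
\sum_{S\text{ child of }Q}\omega(S)\ge2\tau^n\omega(Q)-2\mu(\tau Q).
\]
\end{lemma}

\begin{proof}
After rescaling and subtracting a constant, we may assume that $\ell(Q)=1$ and $\int_{\tau Q}f=0$. Let $S$ be a child and let $m:=\fint_Sf$. We use $|f-m|\ge|m|-|f|$ on $S\cap\tau Q$, which has volume $\tau^n|S|$, and $|f-m|\ge|f|-|m|$ on the rest of $S$. This gives
\[
\frac12\omega(S)=\int_S|f-m|
\ge\int_S|f|+(2\tau^n-1)\Big|\int_Sf\Big|-2\int_{S\cap\tau Q}|f|.
\]
Set $A:=\int_Q|f|$ and $B:=|\int_Qf|$, and note that $2\int_{\tau Q}|f|=2\tau\,\omega(\tau Q)\le\mu(\tau Q)$ by \eqref{eq:poincare}. Since $2\tau^n-1\ge0$, summing over the children yields
\[
\frac12\sum_S\omega(S)+\mu(\tau Q)\ge A+(2\tau^n-1)B
=\tau^n(A+B)+(1-\tau^n)(A-B).
\]
The right-hand side is at least $\tau^n\omega(Q)$, because $A+B\ge\omega(Q)$ and $A\ge B$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We now apply the bisection inequality to an arbitrary packing.

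\begin{lemma}\label{lem:upper}
Assume that $\mu(\Omega)<\infty$ and $2^{-1/n}<\tau\le1$. Then
\[
\Gsf(f,\Omega)\le\int_\Omega p_f^\tau\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $\lambda:=2\tau^n>1$. Fix $\rho,\delta>0$ and put $\varphi:=P_f^\tau(\cdot,\rho)$. Choose a compact $K\subset\Omega$ such that $\mu(\Omega\setminus K)\le\delta$ and $\varphi|_K$ is continuous. Then choose $\eps\in(0,\rho]$ such that $|\varphi(x)-\varphi(y)|\le\delta$ for all $x,y\in K$ with $|x-y|\le\sqrt n\,\eps$. Given an $\eps$-packing $\Fcal$ of $\Omega$, write
\[
\sum_{Q\in\Fcal}\omega(Q)=a+b,
\]
where $a$ is the sum over the cubes for which $\tau Q$ meets $K$, and $b$ is the sum over the others.

If $x\in\tau Q\cap K$, then $P_f(Q)\le\varphi(x)\le\frac12$, and so
\[
\omega(Q)\le\varphi(x)\mu(Q)\le\int_{Q\cap K}(\varphi+\delta)\,d\mu+\mu(Q\setminus K).
\]
Summing over these cubes, we get
\begin{equation}\label{eq:a}
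a\le M:=\int_\Omega\varphi\,d\mu+\delta\mu(\Omega)+\delta.
\end{equation}
For the other cubes, the sets $\tau Q$ are disjoint subsets of $\Omega\setminus K$. Replacing each of these cubes by its children produces another $\eps$-packing, so Lemma~\ref{lem:bisection} gives
\begin{equation}\label{eq:b}
a+\lambda b\le\Gsf_\eps(f,\Omega)+2\delta.
\end{equation}
Adding $\lambda-1$ times \eqref{eq:a} to \eqref{eq:b} and taking the supremum over $\Fcal$, we obtain
\[
\lambda\Gsf_\eps(f,\Omega)\le(\lambda-1)M+\Gsf_\eps(f,\Omega)+2\delta.
\]
Since $\Gsf_\eps(f,\Omega)\le\frac12\mu(\Omega)<\infty$, it follows that
\[
\Gsf(f,\Omega)\le\Gsf_\eps(f,\Omega)\le M+\frac{2\delta}{\lambda-1}.
\]
Let $\delta\to0$, and then let $\rho\to0$ using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu(\Omega)<\infty$, combine Lemmas~\ref{lem:lower} and~\ref{lem:upper}. If $\mu(\Omega)=\infty$, we must show that both sides of \eqref{eq:main} are infinite. For every open $U\Subset\Omega$, both sides are at least $\Gsf(f,U)=\int_Up_f^\tau\,d\mu$. It is therefore enough to prove
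\begin{equation}\label{eq:coercive}
\mu(U)\le C(n)\,\Gsf(f,U).
\end{equation}
This is a crude form of the lower bound in \cite{PS,FMS2}, and it follows by mollification. Fix $\eta\in C_c^\infty(Q_0)$ with $\int\eta=1$, and set $\eta_\eps:=\eps^{-n}\eta(\cdot/\eps)$ and $C(n):=\|\nabla\eta\|_\infty$. Let $V\Subset U$ be open and let $\eps$ be so small that $V+\eps Q_0\subset U$. Since $\nabla\eta_\eps$ has integral zero,
\[
|\nabla(f*\eta_\eps)(x)|\le C(n)\,\eps^{-n}\omega(x+\eps Q_0)\qquad\text{for }x\in V.
\]
The cubes $x+\eps Q_0$ with $x\in V\cap(y+\eps\mathbb Z^n)$ form an $\eps$-packing of $U$ for each $y$. Hence
\[
\int_V|\nabla(f*\eta_\eps)|
\le C(n)\fint_{\eps Q_0}\ \sum_{x\in V\cap(y+\eps\mathbb Z^n)}\omega(x+\eps Q_0)\,dy
\le C(n)\,\Gsf_\eps(f,U).
\]
As $\eps\to0$, the $L^1$-lower semicontinuity of the total variation gives $\mu(V)\le C(n)\Gsf(f,U)$. Letting $V\uparrow U$ proves \eqref{eq:coercive}.
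\end{proof}

\section{Representation in terms of tangents}\label{sec:tangents}

The second main result of \cite{ABD}, Theorem~1.3 there, also has a direct proof. Given a cube with $0<\mu(Q)<\infty$ and a similarity $T_Q$ mapping $Q_0$ onto $Q$, set
\[
f_Q:=\frac{\ell(Q)^{n-1}}{\mu(Q)}\Big(f\circ T_Q-\fint_Qf\Big).
\]
The set $\Tan^\tau(f,x)$ consists of the $L^1(Q_0)$-limits of sequences $f_{Q_j}$ with $x\in\tau Q_j$ and $\ell(Q_j)\to0$. Here we also allow $\tau=0$, in which case $\tau Q$ is the center of $Q$.

\begin{proposition}[Cell formula]\label{prop:cell}
For $f\in BV_{\rm loc}(\Omega)$, $\tau\in[0,1]$, and $x\in\spt(|Df|)$,
\[
p_f^\tau(x)=\max_{u\in\Tan^\tau(f,x)}\Osc(u,Q_0).
\]
\end{proposition}

\begin{proof}
The compactness step of \cite[Section~6]{ABD} is all that is needed. The functions $f_Q$ have mean zero and total variation one, so they form a relatively compact subset of $L^1(Q_0)$, by \eqref{eq:poincare} and the compact embedding of $BV(Q_0)$ into $L^1(Q_0)$ (see~\cite{AFP}). Moreover, $\Osc(f_Q,Q_0)=P_f(Q)$, and $\Osc(\cdot,Q_0)$ is continuous on $L^1(Q_0)$. The oscillations of the tangents are thus exactly the limits of convergent sequences $P_f(Q_j)$ with $x\in\tau Q_j$ and $\ell(Q_j)\to0$. The largest such limit is $p_f^\tau(x)$.
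\end{proof}

\appendix

\section{A covering lemma for finitely many cubes}\label{app:covering}

The following is a special case of Morse's covering lemma~\cite{Morse}. The selection, the use of convexity, and the coloring are classical (see~\cite{LT}). We count the neighbors of a cube by a single separation estimate in $\R^{2n}$, which avoids the usual distinction between near and far neighbors.

\begin{lemma}\label{lem:covering}
Let $0<\tau<1$ or $n=\tau=1$. There is $N=N(n,\tau)$ such that every finite family $\mathcal C$ of cubes has $N$ subfamilies, each consisting of disjoint cubes, which together cover $\bigcup_{Q\in\mathcal C}\tau Q$.
\end{lemma}

\begin{proof}
Let $\tau<1$. Go through $\mathcal C$ in order of non-increasing sidelength, and keep $Q$ if $\tau Q$ is not covered by the cubes already kept. The kept cubes $Q_1,\dots,Q_m$ cover $\bigcup_{Q\in\mathcal C}\tau Q$ and have sidelengths $\ell_1\ge\dots\ge\ell_m$. Choose $x_j\in\tau Q_j\setminus\bigcup_{i<j}Q_i$. Then $B(x_j,c\ell_j)\subset Q_j$, where $c:=(1-\tau)/2$.

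Fix $k$. For each $i<k$ such that $Q_i$ meets $Q_k$, choose $z_i\in Q_i\cap Q_k$ and write $x_i=z_i+\ell_iv_i$. Let $i<j$ be two such indices. The homothety with center $z_i$ and ratio $\ell_j/\ell_i\le1$ maps the convex set $Q_i$ into itself, so $B(z_i+\ell_jv_i,c\ell_j)\subset Q_i$. Since $x_j=z_j+\ell_jv_j\notin Q_i$ and $\ell_j\ge\ell_k$, we get
\[
c\le\frac{|z_i-z_j|}{\ell_k}+|v_i-v_j|.
\]
The points $((z_i-x_k)/\ell_k,v_i)$ thus have mutual distances at least $c/2$, and they lie in $B(0,\sqrt n)\times B(0,\sqrt n)$. Their number is therefore less than some integer $N(n,\tau)$. So each $Q_k$ meets fewer than $N$ earlier cubes, and we can color the cubes in order, with $N$ colors, so that cubes of the same color are disjoint.

If $n=\tau=1$, take a minimal subfamily of $\mathcal C$ with the same union, and number its intervals by their left endpoints. By minimality, only consecutive intervals can meet. The odd and the even intervals give the claim with $N=2$.
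\end{proof}

\section{An example of failure of the representation for \texorpdfstring{$\tau=1$}{tau=1}}\label{app:example}

In dimension $n\ge2$, a tilted cube centered on a small jump can reach a Cantor point with a corner, while containing almost none of the Cantor variation. This produces the following example.

\begin{proposition}
Let $n\ge2$ and $\Omega=(0,1)^n$. There is $f\in BV(\Omega)$ such that $p_f^1=\frac12$ at $|Df|$-almost every point, but $\Gsf(f,\Omega)<\frac12|Df|(\Omega)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the standard probability measure on the middle-thirds Cantor set. Let $\kappa$ be the measure with an atom of mass $2^{-k}k^{-2}$ at the midpoint of each of the $2^{k-1}$ gaps of length $3^{-k}$, for $k\ge1$. Each of the $2^i$ closed intervals of length $3^{-i}$ in the Cantor construction has $(\gamma+\kappa)$-measure at most $2^{1-i}$. Define
\[
g(x):=\gamma([0,x_1]),\qquad h(x):=\kappa([0,x_1]),\qquad f:=g+h,
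\]
so that $|Df|=|Dg|+|Dh|=(\gamma+\kappa)\otimes\mathcal L^{n-1}$ in $\Omega$.

\emph{Step 1. The value of $\Gsf$.} Fix $\tau\in(2^{-1/n},1)$ and $x\in\spt(|Dg|)$, and let $d:=\log2/\log3$. The function $g$ is $d$-H\"older continuous, and $|Dg|(Q)\ge c(n,\tau)\ell(Q)^{n-1+d}$ for small cubes with $x\in\tau Q$. Hence the rescalings $g_Q$ are uniformly H\"older continuous, and every $u\in\Tan^\tau(g,x)$ is continuous. If $u$ is not constant, then by \eqref{eq:poincare} and the coarea formula,
\[
\Osc(u,Q_0)<\int_{Q_0}\int_{Q_0}|u(y)-u(z)|\,dz\,dy
=\int_\R\Osc(\mathbf 1_{\{u>t\}},Q_0)\,dt\le\frac12|Du|(Q_0)\le\frac12.
\]
The first inequality is strict because $u(y)-u(\cdot)$ takes both signs for all $y$ in a non-empty open set. Proposition~\ref{prop:cell} now gives $p_g^\tau(x)<\frac12$. By the triangle inequality, \eqref{eq:poincare}, and Theorem~\ref{thm:main},
\[
\Gsf(f,\Omega)\le\Gsf(g,\Omega)+\tfrac12|Dh|(\Omega)<\tfrac12|Df|(\Omega).
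\]

\emph{Step 2. Jump points.} If $|Dw|(Q)>0$ and $|D(f-w)|(Q)\le\beta|Dw|(Q)$ for some $w\in BV(Q)$ and $\beta\in[0,1)$, then \eqref{eq:poincare} implies
\begin{equation}\label{eq:stability}
P_f(Q)\ge\frac{P_w(Q)-\beta/2}{1+\beta}.
\end{equation}
Suppose that $x_1$ is an atom of $\kappa$. Let $w$ be the corresponding single jump, and let $Q$ be an axis-parallel cube centered at $x$. Then $P_w(Q)=\frac12$, and we can take $\beta\to0$ as $\ell(Q)\to0$. Thus $p_f^1(x)=\frac12$.

\emph{Step 3. Cantor points.} Under $\gamma$, the ternary digits of $x_1$ are independent and uniform on $\{0,2\}$. For $j\ge2$, let $m_j:=\lfloor9j/10\rfloor$, and choose $\lfloor2^j/(m_j+1)\rfloor$ disjoint blocks of $m_j+1$ consecutive positions in $[2^j,2^{j+1})$. The digits in such a block read $0,2,\dots,2$ with probability $2^{-m_j-1}$. These events are independent, and the sum of their probabilities diverges. By the Borel--Cantelli lemma, infinitely many of them occur for $\gamma$-almost every $x_1$. Fix $x\in\Omega$ with this property.

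Consider a block $k,\dots,k+m$ for which the event occurs. Then $x_1\in[a-3^{-k-m},a]$ for a gap $(a,b)$ of length $3^{-k}$. Along these blocks $k^26^{-m}\to0$, because $6^{9/10}>4$. Put $r:=3^{1-k-m}$ and fix $\theta\in(0,\pi/4)$. Let $Q$ be a cube, rotated by the angle $\theta$ in the plane of the first two coordinates, whose projection on the first axis is $(a-r,b+r)$. Translating it orthogonally to that axis, we arrange that $x\in Q$. Its sidelength $\ell$ is comparable to $3^{-k}$, so $Q\subset\Omega$ for large $k$.

The function $w(y):=2^{-k}k^{-2}\mathbf 1_{\{y_1>(a+b)/2\}}$ jumps across a hyperplane through the center of $Q$, and
\[
|Dw|(Q)=\frac{2^{-k}k^{-2}\ell^{n-1}}{\cos\theta},\qquad P_w(Q)=\frac{\cos\theta}2.
\]
Inside $Q$, the measure $|D(f-w)|$ is carried by the slices $\{y_1=t\}$ with $t\in[a-r,a]\cup[b,b+r]$. Each of these two intervals has $(\gamma+\kappa)$-measure at most $2^{2-k-m}$, and each of these slices of $Q$ has area at most $r\ell^{n-2}/(\sin\theta\cos\theta)$. Consequently,
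\[
|D(f-w)|(Q)\le C(\theta)\,k^26^{-m}\,|Dw|(Q).
\]
By \eqref{eq:stability}, $p_f^1(x)\ge\frac12\cos\theta$. Letting $\theta\to0$ gives $p_f^1(x)=\frac12$.
\end{proof}

\end{document}
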